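\documentclass[final,1p,times]{elsarticle}
\usepackage{amssymb,amsmath}
\newcommand{\R}{\mathbb{R}}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newproof{proof}{Proof}

\begin{document}
\begin{frontmatter}

\title{A short proof of the existence of wavefronts for a model of the Belousov-Zhabotinsky reaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent E. Trofimchuk, M. Pinto and S. Trofimchuk found explicit ranges of speeds for which the delayed Belousov-Zhabotinsky system with $r\in(0,1]$ has monotone wavefronts, and described the leading edge of these fronts. We give a short self-contained proof of their theorems. It rests on one estimate: ahead of the front, the first component cannot grow faster than $e^{ct/2}$. This estimate yields the existence of the front, determines its rate of decay, and also bounds the speed in the bistable case $r>1$. The only lower solution used is a constant, and the degenerate value $r=1$ needs no separate construction.
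\end{abstract}

\end{frontmatter}

\section{Introduction and main results}

\noindent Murray's model \cite{Mur} of the Belousov-Zhabotinsky (BZ) reaction, with the delay introduced by Wu and Zou \cite{wz}, reads
\begin{equation}\label{bz}
\begin{array}{l}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t,x)-rv(t-h,x)),\\
v_t(t,x)=\Delta v(t,x)-bu(t,x)v(t,x).
\end{array}
\end{equation}
Here $r,b>0$, $h\ge0$, and $u,v$ stand for the concentrations of bromous acid and bromide ion. A planar wave $(u,v)=(\phi,\theta)(\mathbf n\cdot x+ct)$, $|\mathbf n|=1$, solves (\ref{bz}) when
\begin{equation}\label{pr}
\left\{\begin{array}{l}
\phi''(t)-c\phi'(t)+\phi(t)(1-\phi(t)-r\theta(t-\tau))=0,\\
\theta''(t)-c\theta'(t)-b\phi(t)\theta(t)=0,
\end{array}\right.\qquad \tau:=ch.
\end{equation}
It is a \emph{monotone wavefront} if $\phi,\theta>0$, $\phi'\ge0\ge\theta'$, $(\phi,\theta)(-\infty)=(0,1)$ and $(\phi,\theta)(+\infty)=(1,0)$. Throughout, $c>0$ and $\psi:=1-\theta$. When $c^2>4(1-r)$, we denote by $\lambda<\mu$ the roots of $z^2-cz+1-r=0$.

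The difficulty of the problem is that $(0,1)$ lies on a line of equilibria. A limit of approximate fronts may therefore end at a wrong point of this line. Moreover, for $r=1$ the fronts in question decay only algebraically.

\subsection{Earlier results}
\noindent For the work of Murray, Kanel and others on (\ref{bz}) we refer to the introduction of \cite{TPT}. To state the main results of that paper, set $b':=be^{-c^2h/2}$ and let $\omega=8.21\dots$ be the larger root of $\omega=4+2\ln\omega$. Let $c_\#$ and $c_\circ$ be the unique positive roots of the respective equations
$$
c=2\max\Big\{\Re\sqrt{1-r},\sqrt{\frac{b'}{1+b'}}\Big\},\qquad
f(c):=\frac{\omega}{2r}\Big(\frac{c^2}{4}+r-1\Big)-\ln\frac{4b'r}{c^2}=0 .
$$
The right-hand side of the first equation is non-increasing in $c$, and $f$ is increasing.

\begin{thm}[{\cite[Theorems 7 and 8]{TPT}}]\label{old}
Let $r\in(0,1]$. Assume that either $c\ge c_\#$, or $c\ge2\sqrt{1-r}$ and $c>c_\circ$. Then (\ref{bz}) has a monotone wavefront of speed $c$. If $c>2\sqrt{1-r}$, it can be chosen with the following behavior as $t\to-\infty$.

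(i) For $r=1$, with $\Gamma:=c^2(1+h+1/b)-4$,
\begin{equation}\label{a1}
\phi(t)=\frac{2c^2}{bt^2}-\frac{8c\Gamma}{3b}\frac{\ln(-t)}{t^3}+O(t^{-3}),\qquad
\theta(t)=1+\frac{2c}{t}-\frac{4\Gamma}{3}\frac{\ln(-t)}{t^2}+O(t^{-2}).
\end{equation}

(ii) For $r<1$, with some $\gamma>0$,
\begin{equation}\label{a2}
\phi(t)=e^{\lambda t}+O(e^{(\lambda+\gamma)t}),\qquad
\theta(t)=1-\frac{be^{\lambda t}}{1-r}+O(e^{(\lambda+\gamma)t}).
\end{equation}
\end{thm}

This statement differs from the printed one in two details. First, \cite{TPT} excludes $c=c_\#$ from (i). Second, the formula for $\theta$ in (ii) appears there with $e^{\lambda(t-ch)}$. That is the expansion of $\theta(t-ch)$, the unknown used in \cite{TPT}; for $\theta(t)$ itself, the second equation of (\ref{pr}) forces (\ref{a2}).

The proof in \cite{TPT} encloses the front between upper and lower solutions having the same asymptotics as the front. A fast decaying ``regular super-solution'' is corrected by finite sums of exponentials if $r<1$, and by expansions in $t^{-1}$ and $\ln(-t)$ if $r=1$. In the latter case the lower solution is a second, finely tuned expansion of this kind. Correction by exponential sums is also the method of Has\'ik et al. \cite{HKNTT}, who establish the minimal speed for a nonlocal version of (\ref{bz}) with $r<1$. Further results on speed selection in the nonlocal model are due to Yue and Ou \cite{YO}, and delayed bistable fronts are constructed in \cite{HKNT}.

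\subsection{Remarks about the method}
\noindent We build no comparison function with the asymptotics of the front. Instead, we show that $\phi(t)e^{-ct/2}$ cannot attain its maximum to the right of a point where $\theta$ is close to $1$ (Lemma~\ref{key}). Applied to a problem on a half-line, this keeps the wave away from the boundary, and a front appears in the limit. Applied to the front, it gives $\phi'/\phi\le c/2$ near $-\infty$. Formulas (\ref{a1}) and (\ref{a2}) then follow from two first order equations.

Several ingredients are borrowed. The function $\Theta$ below is the super-solution of \cite[Section 5.3]{TPT}, written in a variable that frees it from parameters. Inequality (\ref{rel}) is a variant of \cite[Theorem 6]{TPT}, and the Riccati equation for $\phi'/\phi$ is used in \cite[Lemma 11]{TPT}. The monotone dependence of $\theta$ on $\phi$ is exploited in \cite{HKNTT}. Truncation of the domain and sliding are classical \cite{BN}, as is monotone iteration \cite{wz}. For other monostable equations, fronts were obtained from an upper solution alone in \cite{CG,Ya}. What we add is Lemma~\ref{key}, its use for both existence and decay, and the direct derivation of the expansions. None of the cited results is used in the proofs.

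\subsection{Main results: monostable case}
\noindent Set $y_*:=2/\omega$, $\beta:=4b'/c^2$ and
$$
\Theta(y):=\left\{\begin{array}{ll}1-y,&0\le y\le y_*,\\ y_*\ln(2e/y),&y\ge y_*,\end{array}\right.\qquad \Theta^+:=\max\{\Theta,0\}.
$$
The equation for $\omega$ says that the two pieces agree at $y_*$. Their slopes agree too, so $\Theta$ is $C^1$, convex and decreasing. Since $1\ge 1-y$ and $2/y\ge1+\ln(2/y)$, we have
\begin{equation}\label{Th}
y\Theta''(y)-\Theta'(y)\ge\Theta(y),\quad y>0,
\end{equation}
where either one-sided second derivative may be taken at $y_*$. Define
$$
H(c):=\frac{c^2}{4}-1+\min_{x\ge0}\big\{x+r\Theta^+(\beta x)\big\}.
$$
As $\beta$ decreases in $c$, the continuous function $H$ is strictly increasing. Also $H(0+)=-1$ and $H(2)>0$. Let $c_\diamond\in(0,2)$ be its zero. Taking $x=0$, we see that $H(c)>0$ implies $c^2>4(1-r)$.

\begin{thm}\label{main}
Let $r\in(0,1]$. For every $c\ge c_\diamond$, system (\ref{bz}) has a monotone wavefront of speed $c$ with $\phi'>0>\theta'$. If $c>c_\diamond$, then, up to translation, every monotone wavefront of speed $c$ satisfies (\ref{a1}) when $r=1$ and (\ref{a2}) when $r<1$.
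\end{thm}

Theorem~\ref{old} is contained in Theorem~\ref{main}, by the following observation.

\begin{lemma}\label{cmp}
Let $r>0$. Assume that either $c\ge c_\#$, or $c^2\ge4(1-r)$ and $c>c_\circ$. Then $c\ge c_\diamond$, and $c>c_\diamond$ if $c^2>4(1-r)$.
\end{lemma}
\begin{proof}
Set $p:=1-c^2/4$, so that $r\ge p$. We must show that $H(c)\ge0$, with strict inequality if $r>p$.

If $c\ge c_\#$, then $1/\beta\ge p$. For $y=\beta x<1$ we have $x+r\Theta^+(y)\ge y/\beta+(1-y)r\ge p$, strictly if $r>p$. For $y\ge1$ we have $x+r\Theta^+(y)>1/\beta\ge p$, because $\Theta(1)>0$.

Let now $c>c_\circ$. If $r\beta\le1$, the convex function $x+r\Theta(\beta x)$ is minimal at $x=0$, so $H(c)=r-p$. If $r\beta>1$, it is minimal at $x=ry_*$, with value $r-ry_*\ln(r\beta)$. Then $H(c)\ge ry_*f(c)>0$. \hfill$\square$
\end{proof}

In particular, $c_\diamond<c_\#$ whenever $c_\#>2\Re\sqrt{1-r}$.

\subsection{Main results: bistable case}
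\noindent The speed bound of \cite[Theorem 9]{TPT} comes from the same estimate. The uniqueness and monotonicity statements of \cite{TPT} are not considered here.

\begin{thm}\label{bi}
If $r>1$, the speed of any monotone wavefront of (\ref{bz}) satisfies $c\le c_\diamond\le\min\{c_\#,c_\circ\}$.
\end{thm}

The growth estimate and Theorem~\ref{bi} are proved in Section~\ref{s2}. Section~\ref{s3} derives the expansions, and Section~\ref{s4} completes the proof of Theorem~\ref{main}. Section~\ref{s5}, which is not needed for these results, recovers the general theorem of \cite{TPT} on regular super-solutions.

\section{A growth estimate and proof of Theorem \ref{bi}}\label{s2}

\noindent By a \emph{monotone solution on $(s,+\infty)$} we mean a pair of continuous functions $\phi:\R\to(0,1]$, $\theta:\R\to[0,1]$, with $\phi$ non-decreasing and $\theta$ non-increasing, which satisfies (\ref{pr}) for $t>s$.

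\begin{lemma}\label{key}
Let $r>0$, $\eta\in(0,1)$ and $r\eta<H(c)$. If $(\phi,\theta)$ is a monotone solution on $(s,+\infty)$ with $\theta(s)\ge1-\eta$, then
$$\phi(t)\le\phi(s)e^{c(t-s)/2},\quad t\ge s.$$
\end{lemma}
\begin{proof}
Otherwise $\phi(t)e^{-ct/2}$ attains its maximum $m$ over $[s,+\infty)$ at some $t_0>s$. Put
$$X(t):=me^{ct/2},\qquad V(t):=(1-\eta)\,\Theta(4bX(t)/c^2).$$
Then $\phi\le X$ on $[s,+\infty)$, and (\ref{Th}) gives $V''-cV'\ge bXV$.

We claim that $\theta\ge V$ on $\R$. This holds for $t\le s$, where $\theta\ge1-\eta\ge V$, and for large $t$, where $V<0$. If it failed somewhere, $V-\theta$ would have a positive maximum at a point of $(s,+\infty)$. There $V>\theta\ge0$, and so
$$0\ge(V-\theta)''-c(V-\theta)'\ge b(XV-\phi\theta)>0,$$
which is absurd. Since also $\theta\ge0$, we conclude that $\theta(t-\tau)\ge\Theta^+(\beta X(t))-\eta$ for all $t$.

At $t_0$ we have $\phi=X=:x$, $\phi'=cx/2$ and $\phi''\le c^2x/4$. The first equation of (\ref{pr}) now gives
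$$0\le x\Big(1-\frac{c^2}{4}-x-r\Theta^+(\beta x)+r\eta\Big)\le x\,(r\eta-H(c))<0,$$
a contradiction. \hfill$\square$
\end{proof}

For a monotone wavefront, set $z:=\phi'/\phi$. The first equation of (\ref{pr}) becomes
\begin{equation}\label{ric}
z'=z(c-z)+r-1+\phi-r\psi(t-\tau).
\end{equation}
If $c>c_\diamond$, Lemma~\ref{key} applies to the front at every $s$ near $-\infty$. Hence
\begin{equation}\label{half}
0\le z(s)\le c/2\quad\mbox{for all $s$ near $-\infty$}.
\end{equation}

\noindent\underline{Proof of Theorem \ref{bi}}. Suppose that $r>1$ and $c>c_\diamond$. By (\ref{ric}) and (\ref{half}), $z'\ge(r-1)/2$ near $-\infty$. This is incompatible with $z\ge0$, so $c\le c_\diamond$. The second inequality follows from Lemma~\ref{cmp}. \hfill$\square$

\section{Behavior of the profiles at $-\infty$}\label{s3}

\noindent All limits and symbols $O,o$ in this section refer to $t\to-\infty$.

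\begin{lemma}\label{back}
Suppose that $Y'=a(t)Y+g(t)$ near $-\infty$, that $w>0$ is $C^1$, and that $\liminf(a-w'/w)>0$. If $g=O(w)$, then $Y=O(w)$. If $g=o(w)$, then $Y=o(w)$.
\end{lemma}
\begin{proof}
Let $a-w'/w\ge\delta>0$ on $(-\infty,T]$. Integrating $(Y/w)'=(a-w'/w)Y/w+g/w$ backwards from $T$, we get
$$|Y/w|(t)\le e^{\delta(t-T)}|Y/w|(T)+\delta^{-1}\sup_{s\le T}|g/w|(s),\quad t\le T.$$
Let $t\to-\infty$, and then $T\to-\infty$. \hfill$\square$
\end{proof}

\begin{proposition}\label{asy}
Let $r\in(0,1]$ and $c>2\sqrt{1-r}$. If a monotone wavefront satisfies $\limsup z<\mu$, then, up to translation, it satisfies (\ref{a1}) when $r=1$ and (\ref{a2}) when $r<1$.
\end{proposition}
\begin{proof}
Set $q:=\psi'/\phi$. The second equation of (\ref{pr}) reads $q'=(c-z)q-b(1-\psi)$. Using $\lambda+\mu=c$ and $\lambda\mu=1-r$, we write this equation and (\ref{ric}) as
\begin{align}
(z-\lambda)'&=(\mu-z)(z-\lambda)+\phi-r\psi(t-\tau),\label{ez}\\
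(q-b/\mu)'&=(c-z)(q-b/\mu)+b\psi-(b/\mu)(z-\lambda).\label{eq}
\end{align}
Lemma~\ref{back} with $w=1$ gives first $z\to\lambda$, and then $q\to b/\mu$.

\medskip
\noindent\underline{Case I}: $r<1$. Here $\lambda>0$, so $\phi$ and $\psi=\int_{-\infty}^tq\phi$ are $O(e^{\lambda t/2})$. Take $0<\gamma<\min\{\lambda/2,\mu-\lambda\}$. Lemma~\ref{back} with $w=e^{\gamma t}$ shows that $z-\lambda$, and then $q-b/\mu$, are $O(e^{\gamma t})$. Integrating $(\ln\phi)'=z$, we obtain $\phi=e^{\lambda t}(1+O(e^{\gamma t}))$ after a translation. Integrating $\psi'=q\phi$, we obtain $\psi=b(\lambda\mu)^{-1}e^{\lambda t}(1+O(e^{\gamma t}))$. This is (\ref{a2}).

\medskip
\noindent\underline{Case II}: $r=1$. Now $\lambda=0$, $\mu=c$, and
\begin{equation}\label{zq}
z'-cz=\phi-z^2-\psi(t-\tau),\qquad q'-cq=b\psi-zq-b.
\end{equation}
Since $\psi'=q\phi>0$ near $-\infty$, we may regard $\phi$ as a function of $\psi$, with $d\phi/d\psi=z/q\to0$. Thus $\phi=o(\psi)$ and $\psi'/\psi\to0$, so any power of $\psi$ can serve as $w$ in Lemma~\ref{back}. With $w=\psi$, equation (\ref{ez}) gives $z=O(\psi)$. Consequently $\phi$, $\psi'$ and $\psi(t)-\psi(t-\tau)$ are all $O(\psi^2)$. Applying Lemma~\ref{back} to $Y-C\psi^k$, for a constant $C$ and $k\ge0$, we obtain the rule
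\begin{equation}\label{rule}
Y'-cY=-cC\psi^k+O(\psi^{k+1})\quad\Longrightarrow\quad Y=C\psi^k+O(\psi^{k+1}).
\end{equation}

We use it twice. First, (\ref{zq}) and (\ref{rule}) give $cz=\psi+O(\psi^2)$ and $cq=b+O(\psi)$. Hence $b\,d\phi/d\psi=\psi+O(\psi^2)$ and, with errors $O(\psi^3)$,
\begin{equation}\label{first}
b\phi\simeq\psi^2/2,\qquad c\psi'\simeq\psi^2/2,\qquad \psi(t)-\psi(t-\tau)\simeq h\psi^2/2 .
\end{equation}
Next, put $A:=\frac{3}{2c^2}-\frac1{2b}-\frac h2$ and $D:=1-\frac1{c^2}$. By (\ref{zq}) and (\ref{first}),
\begin{align*}
(cz-\psi)'-c(cz-\psi)&=c\big(\phi-z^2+\psi(t)-\psi(t-\tau)\big)-\psi'=-cA\psi^2+O(\psi^3),\\
(cq-b)'-c(cq-b)&=c(b\psi-zq)=cbD\psi+O(\psi^2).
\end{align*}
So (\ref{rule}) gives $cz=\psi+A\psi^2+O(\psi^3)$ and $cq=b(1-D\psi)+O(\psi^2)$. Integrating $d\phi/d\psi=z/q$ and then using $\psi'=q\phi$, we find
$$
b\phi=\frac{\psi^2}{2}+\frac{A+D}{3}\psi^3+O(\psi^4),\qquad
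c\psi'=\frac{\psi^2}{2}(1-\kappa\psi)+O(\psi^4),\qquad \kappa:=\frac{D-2A}{3}=\frac{\Gamma}{3c^2}.
$$
Thus $(1/\psi)'\to-1/(2c)$, so that $\psi\sim-2c/t$. More precisely, $(1/\psi-\kappa\ln\psi)'=-1/(2c)+O(t^{-2})$. Therefore
$$\frac1\psi=-\frac{t}{2c}-\kappa\ln(-t)+O(1),\qquad \psi=-\frac{2c}{t}+4c^2\kappa\frac{\ln(-t)}{t^2}+O(t^{-2}).$$
Together with $b\phi=\psi^2/2+O(t^{-3})$, this is (\ref{a1}). \hfill$\square$
\end{proof}

\section{A half-line problem and proof of Theorem \ref{main}}\label{s4}

\noindent Let $r\in(0,1]$. In terms of $U=(\phi,\psi)$, system (\ref{pr}) is $U''-cU'+F(U)=0$, where
$$F(U)(t):=\big(\phi(t)(1-r-\phi(t)+r\psi(t-\tau)),\ b\phi(t)(1-\psi(t))\big).$$
If $U$ and $g$ are bounded and $U''-cU'+g=0$ on $(s,+\infty)$, then
\begin{equation}\label{der}
U'(t)=\int_0^{\infty}e^{-c\sigma}g(t+\sigma)\,d\sigma,\quad t>s,
\end{equation}
since any other solution $U'$ grows like $e^{ct}$. This bounds $U'$ and $U''$ in terms of $c$ and $\sup|g|$. It also shows that the limits at infinity of a monotone solution are zeros of $F$. In $[0,1]^2$ these zeros are $(1,1)$ and the points $(0,a)$.

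\begin{lemma}\label{hl}
For any $c>0$ and $\epsilon\in(0,1/2)$ there is a monotone solution on $(0,+\infty)$ with $\phi=\psi=\epsilon$ on $(-\infty,0]$ and $\phi(+\infty)=\psi(+\infty)=1$. It satisfies
\begin{equation}\label{rel}
\psi(t)\le K\phi(t+\tau)+b/K\quad\mbox{for all }t\in\R,\ K\ge1.
\end{equation}
\end{lemma}
\begin{proof}
With $B:=2+b$, the map $G(U):=F(U)+BU$ preserves the componentwise order on functions with values in $[0,1]^2$. Set $U_0\equiv(\epsilon,\epsilon)$, and let $U_{n+1}$ be the bounded continuous solution of the linear problem
$$U''-cU'-BU+G(U_n)=0\ \mbox{ for }t>0,\qquad U=(\epsilon,\epsilon)\ \mbox{ for }t\le0.$$
By the maximum principle, a bounded function $w$ with $w''-cw'-Bw\le0$ on $(0,+\infty)$ and $w(0)\ge0$ is non-negative there. As $F(\epsilon,\epsilon)\ge0=F(1,1)$, induction gives $U_0\le U_1\le\dots\le(1,1)$. The same principle, applied to $U_{n+1}(\cdot+\sigma)-U_{n+1}$ with $\sigma>0$, shows inductively that each $U_n$ is non-decreasing. By (\ref{der}), the first two derivatives of $U_n$ are uniformly bounded on $(0,+\infty)$. So $U_n$ converges to a monotone solution. Since $\phi\ge\epsilon$, its limit at $+\infty$ is $(1,1)$.

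The function $w(t):=\psi(t)-K\phi(t+\tau)$ is non-positive for $t\le0$, and $w(+\infty)\le0$. If (\ref{rel}) fails, $w$ has a maximum larger than $b/K$ at some $t>0$. Using $1-r+r\psi\ge\psi$ and $\phi(t)\le\phi(t+\tau)$, we get there
\begin{align*}
0\ge w''-cw'&=K\phi(t+\tau)\big(1-r+r\psi(t)-\phi(t+\tau)\big)-b\phi(t)(1-\psi(t))\\
&\ge\phi(t+\tau)(Kw(t)-b)>0,
\end{align*}
a contradiction. \hfill$\square$
\end{proof}

\noindent\underline{Proof of Theorem \ref{main}}. Let $c\ge c_\diamond$. Choose $c_n>c$ and $\epsilon_n\in(0,1/2)$ with $c_n\to c$, $\epsilon_n\to0$ and $r\epsilon_n<H(c_n)$. Let $(\phi_n,\psi_n)$ be the corresponding solutions from Lemma~\ref{hl}, and choose $t_n>0$ with $\phi_n(t_n)=1/2$. Lemma~\ref{key} with $s=0$ gives $1/2\le\epsilon_ne^{c_nt_n/2}$. Hence $t_n\to+\infty$.

By (\ref{der}) and the Arzel\`a-Ascoli theorem, a subsequence of $(\phi_n,\psi_n)(\cdot+t_n)$ converges in $C^2_{\rm loc}(\R)$. The limit $(\phi,\psi)$ is non-decreasing, solves the system with speed $c$ on $\R$, and satisfies $\phi(0)=1/2$ and (\ref{rel}). Its limits at $\pm\infty$ are zeros of $F$, so $(\phi,\psi)(+\infty)=(1,1)$ and $\phi(-\infty)=0$. Now (\ref{rel}) gives $\psi(-\infty)\le b/K$ for every $K\ge1$, that is, $\psi(-\infty)=0$.

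Each of $\phi,\theta$ is a non-negative, non-trivial solution of a linear homogeneous second order equation, and hence is positive. Then $\psi'>0$ by (\ref{der}). At a zero of $\phi'\ge0$ we would have $\phi''=0$ and $\phi'''\ge0$, whereas differentiating the first equation gives $\phi'''=-r\phi\,\psi'(t-\tau)<0$. So $\phi'>0$.

Finally, if $c>c_\diamond$, then $c>2\sqrt{1-r}$, and (\ref{half}) gives $\limsup_{t\to-\infty}z\le c/2<\mu$ for every monotone wavefront. Proposition~\ref{asy} yields the expansions. \hfill$\square$

\medskip
By Lemma~\ref{cmp}, Theorem~\ref{old} is proved as well.

\section{Regular super-solutions}\label{s5}

\noindent For a general super-solution, sliding takes the place of Lemma~\ref{key}.

\begin{thm}\label{reg}
Let $r\in(0,1]$ and $c>2\sqrt{1-r}$. Let $\Phi,\Psi:\R\to(0,1]$ be continuous and non-decreasing, tend to $0$ at $-\infty$, and equal $1$ for large $t$. Assume that each is twice differentiable except at finitely many corners, where its derivative jumps down, and that away from the corners
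$$
\begin{array}{ll}
\Phi''-c\Phi'+\Phi(1-r-\Phi+r\Psi(t-\tau))<0&\mbox{where }\Phi<1,\\
\Psi''-c\Psi'+b\Phi(1-\Psi)\le0&\mbox{where }\Psi<1.
\end{array}
$$
Assume also that $\Phi(t)\ge e^{\nu t}$ near $-\infty$ for some $\nu<\mu$. Then there is a monotone wavefront of speed $c$ satisfying (\ref{a1}) when $r=1$ and (\ref{a2}) when $r<1$.
\end{thm}

This contains \cite[Theorem 17]{TPT}. Indeed, given a regular super-solution $(\psi_+,\phi_+)$ as in \cite[Definition 15]{TPT}, take $\Phi=\min\{1,\phi_+\}$ and $\Psi=\min\{1,\psi_+(\cdot+\tau)\}$. Conditions D2--D4 there give the two inequalities, and D1 gives the lower bound for $\Phi$ after a slight increase of $\nu$.

\begin{proof}
Write $\Phi_\sigma=\Phi(\cdot+\sigma)$ and $\Psi_\sigma=\Psi(\cdot+\sigma)$. Let $(\phi,\psi)$ be either a wavefront (with $s:=-\infty$) or a solution from Lemma~\ref{hl} (with $s:=0$). Then $\phi<1$. Otherwise $\phi=1$, and hence $\theta=0$, for large $t$, and the second equation of (\ref{pr}) would force $\theta\equiv0$ on $(s,+\infty)$.

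\medskip
\noindent\underline{Claim I}: \emph{Let $\phi\le\Phi_\sigma$ on $(s,+\infty)$. If $s=0$, let also $\psi\le\Psi_\sigma$ on $[-\tau,0]$. Then $\phi<\Phi_\sigma$ on $(s,+\infty)$.}

A positive maximum of $\psi-\Psi_\sigma$ in $(s,+\infty)$ cannot occur at a corner. At any other point it would give
$$0\ge(\psi-\Psi_\sigma)''-c(\psi-\Psi_\sigma)'\ge b\big(\Phi_\sigma(1-\Psi_\sigma)-\phi(1-\psi)\big)>0.$$
So $\psi\le\Psi_\sigma$ on $(s-\tau,+\infty)$. A point where $\phi=\Phi_\sigma$ is not a corner either, and there
$$0\le(\Phi_\sigma-\phi)''-c(\Phi_\sigma-\phi)'<r\phi\,(\psi-\Psi_\sigma)(t-\tau)\le0,$$
which is impossible.

\medskip
\noindent\underline{Claim II}: \emph{A monotone wavefront of speed $c$ exists.}

Take $\sigma_n\to-\infty$ and $\epsilon_n:=\frac13\min\{\Phi(\sigma_n),\Psi(\sigma_n-\tau)\}$. Let $(\phi_n,\psi_n)$ be given by Lemma~\ref{hl} with speed $c$. Let $\sigma\ge\sigma_n$ be minimal such that $\phi_n\le\Phi_\sigma$ on $[0,+\infty)$. This inequality is strict by Claim I and the choice of $\epsilon_n$. As $\Phi=1$ for large $t$, it persists for slightly smaller $\sigma$. Therefore $\sigma=\sigma_n$. If $\phi_n(t_n)=1/2$, then $\Phi(t_n+\sigma_n)\ge1/2$, so $t_n\to+\infty$. We pass to the limit as in Section~\ref{s4}.

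\medskip
\noindent\underline{Claim III}: \emph{This front satisfies $\limsup_{t\to-\infty}z<\mu$.}

Suppose that $\liminf_{t\to-\infty}z>\nu$. Then $\phi=o(\Phi_\sigma)$ at $-\infty$ for every $\sigma$, so there is a least $\sigma$ with $\phi\le\Phi_\sigma$ on $\R$. The inequality is strict by Claim I, so it persists for slightly smaller $\sigma$, a contradiction. Hence $\liminf_{t\to-\infty}z\le\nu$. Fix $\nu'\in(\max\{\lambda,\nu\},\mu)$. By (\ref{ez}), near $-\infty$ we have $z'>0$ whenever $z=\nu'$. So $z$ takes the value $\nu'$ at most once there, and $z<\nu'$ near $-\infty$.

Proposition~\ref{asy} completes the proof. \hfill$\square$
\end{proof}

\end{document}
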